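# Sharp Gevrey thresholds and optimal arithmetic conditions for linearizing vector fields on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conjugacy of a perturbed constant vector field on $\mathbb T^n$ to the constant one. Suppose that the small divisors are at least $\gamma e^{-\tau|k|^a}$ and that the perturbation has Gevrey radius $r$. Bounemoura proved linearization for $r>c(a)\tau$, with $c(a)\ge 32^{a/(1-a)}$. We prove it for $r>c_n\tau$, with an explicit constant $c_n\le\min\{n-1,(2-2^a)^{-1}\}$, and we give an explicit radius for the conjugacy. The threshold and the radius are optimal for $n=2,3$, and $(2-2^a)^{-1}$ is the optimal dimension-free threshold. We also prove Bounemoura's conjecture that the arithmetic condition of the linear problem is optimal for the non-linear problem in non-quasi-analytic sub-additive classes. The proof does not need his moderate growth hypothesis, and it covers many quasi-analytic classes. In particular it answers his question about the weight $t/\log t$.

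## 1. Introduction

### 1.1. Setting

Let $n\ge2$ and $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$. Fourier indices $k\in\mathbb Z^n$ carry the maximum norm. Values of vector fields carry the $\ell^1$ norm, and matrices carry the corresponding operator norm. The vector $\omega\in\mathbb R^n$ is always non-resonant, and $\partial_\omega=\omega\cdot\nabla$.

Given $F:\mathbb T^n\to\mathbb R^n$, a *solution* is a pair $(u,\lambda)\in C^1(\mathbb T^n,\mathbb R^n)\times\mathbb R^n$ such that $\Phi=\mathrm{id}+u$ is a diffeomorphism and $\Phi^*(\omega+F-\lambda)=\omega$. Here $\Phi^*X=(D\Phi)^{-1}X\circ\Phi$, so the equation reads
$$\partial_\omega u=F\circ(\mathrm{id}+u)-\lambda. \tag{V}$$

A *weight* is a continuous non-decreasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\log t=O(\varphi(t))$ at infinity. As in [B], let $\mathcal F_r$ be the space with norm
$$|f|_r=\sup_k|\hat f(k)|e^{r\varphi(|k|)}.$$
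Let $\mathcal A_\tau$ be the set of $\omega$ such that, for some $\gamma>0$,
$$|k\cdot\omega|\ge\gamma e^{-\tau\varphi(|k|)}\qquad(k\ne0).\tag{1}$$
Put
$$\mathcal F_+=\bigcup_{r>0}\mathcal F_r,\quad \mathcal F_\infty=\bigcap_{r>0}\mathcal F_r,\quad \mathcal A_+=\bigcap_{\tau>0}\mathcal A_\tau,\quad \mathcal A_\infty=\bigcup_{\tau>0}\mathcal A_\tau .$$
Under (1), the linear equation $\partial_\omega g=f-\hat f(0)$ with $f\in\mathcal F_r$ has a solution in $\mathcal F_{r-\tau}$. It is always solvable in $\mathcal F_+$, respectively $\mathcal F_\infty$, exactly when $\omega\in\mathcal A_+$, respectively $\omega\in\mathcal A_\infty$.

The Gevrey weight is $\varphi(t)=t^a$ with $0<a<1$. The normalization $t^a/a$ of [B] does not change the ratios between radii.

### 1.2. Previous results

In the analytic class, Bruno's condition is sufficient by work of Rüssmann (see [R, P]), and it is necessary for $n=2$ by Yoccoz [Y]. Chevallier et al. [C+] recently gave an explicit quantitative analytic theorem. Argentieri and Corsi [AC] obtained a weaker sufficient condition for analytic diffeomorphisms in higher dimension.

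In Gevrey and other ultradifferentiable classes, KAM and linearization theorems under adapted Bruno conditions are due to Bounemoura–Féjoz [BF1, BF2] and Lopes Dias–Gaivão [LG].

To my knowledge, the best result in the Gevrey class is the main theorem of Bounemoura [B]. Put $b=a/(1-a)$, fix $1<\kappa<2$, and let
$$c=32^{b}(\kappa-1)(\kappa^{1-a}-1)^{-1/(1-a)}\ \ge\ 32^b.$$
If $\omega\in\mathcal A_\tau$ and $r>c\tau$, then small $F\in\mathcal F_r$ have a solution with $u\in\mathcal F_\nu$, for $\nu<\frac12 8^{-b}(r-c\tau)$. The bound on $|u|_\nu$ is a fractional power of $|F|_r$.

Three problems are left open in [B, §§3.3–3.4].

1. Is the divergence of $c$ as $a\to1$ an artefact of the proof?
2. (Conjecture 1.) Are $\mathcal A_+$ and $\mathcal A_\infty$ the optimal conditions for (V) for every non-quasi-analytic sub-additive weight of moderate growth?
3. (Question 1.) What is the optimal condition in $\mathcal F_+$ for the quasi-analytic weight $\varphi(t)\sim t/\log t$?

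We answer all three.

### 1.3. Gevrey classes

For $\rho>\tau$ define
$$T(\rho)=T_\tau(\rho)=\min_{m=1,2,\dots}\frac{m\rho-(m-1)\tau}{m^a}\ \le\rho .$$
Define also
$$c_2=1,\qquad c_{n+1}=1+\max_{m=1,2,\dots}\frac{c_nm^a-1}{m},\qquad c_\infty=\frac1{2-2^a}.$$
Then $T(\rho)>c_n\tau$ if and only if $\rho>c_{n+1}\tau$. So $r>c_n\tau$ means exactly that $r,T(r),\dots,T^{n-2}(r)$ all exceed $\tau$.

The function $m\mapsto m\rho-(m-1)\tau-\rho m^a$ is convex and vanishes at $m=1$. Testing it at $m=2$ shows that
$$T(\rho)=\rho\iff\rho\ge c_\infty\tau .$$
In particular $c_n<c_\infty$. Also $c_{n+1}\le c_n+1$, so $c_n\le n-1$.

**Theorem 1.** *Let $\varphi(t)=t^a$, $r>c_n\tau$ and $0<\nu<T^{n-2}(r)-\tau$. There are $\varepsilon^*,C>0$, depending only on $n,a,r,\tau,\nu$, with the following property. If $\omega$ satisfies (1) and $|F|_r\le\gamma\varepsilon^*$, then (V) has a solution with*
$$|\lambda|\le C|F|_r,\qquad |u|_\nu\le C|F|_r/\gamma .$$
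*In particular, every $\nu<r-\tau$ is reached if $n=2$ and $r>\tau$, or if $n$ is arbitrary and $r\ge c_\infty\tau$.*

We have $c_\infty\le1/(1-a)=1+b<32^b$. So whenever the theorem of [B] applies, Theorem 1 gives the radius of the linear problem, up to an arbitrarily small loss. For $a=1/2$, the constant of [B] exceeds $186$, whereas $c_2=1$, $c_3=5/4$ and $c_\infty<1.71$.

**Theorem 2.** *Let $\varphi(t)=t^a$, $r,\tau>0$, $p\ge0$ and $n\ge2^p+1$. Let $m_1\ge2$ be an integer and $m_2=\dots=m_p=2$. Put*
$$\rho_0=r,\qquad \rho_i=\frac{m_i\rho_{i-1}-(m_i-1)\tau}{m_i^a}\quad(1\le i\le p).$$
*Suppose $\nu\ge0$ and $\nu>\rho_p-\tau$. Then there are $\omega\in\mathcal A_\tau$ and trigonometric polynomials $F_j$ with $|F_j|_r\to0$, such that any corresponding $C^1$ solutions of (V) satisfy $\sup|u_j|+|u_j|_\nu\to\infty$.*

For $\nu>0$ the conclusion says that $|u_j|_\nu\to\infty$. For $\nu=0$ it says that the $u_j$ are unbounded even in $C^0$. This has three consequences.

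* **For $n=2,3$, the threshold and the radius in Theorem 1 are optimal**, apart from the endpoints. Take $p=0$ and $p=1$.
* **For every $n\ge3$ and $r>\tau$, the conclusion of Theorem 1 holds for all $\nu<r-\tau$ if and only if $r\ge c_\infty\tau$.** Take $p=1$ and $m_1=2$. Thus the non-linear problem can lose strictly more regularity than the linear one.
* **The best threshold valid in all dimensions is $c_\infty$.** Indeed, for $m_1=2$ and $r<c_\infty\tau$ we have $\rho_p-c_\infty\tau=2^{(1-a)p}(r-c_\infty\tau)\to-\infty$.

So the divergence as $a\to1$ is an artefact in each fixed dimension, but it is unavoidable for a dimension-free constant. For a fixed $n\ge4$ and $r<c_\infty\tau$, I do not claim that Theorem 1 is optimal.

### 1.4. General weights

Write $s(t)=\varphi(t)/t$, and let $\exp_p$ be the $p$-fold iterated exponential. Consider the following condition.

**(H)** For every $\epsilon>0$ there is $p\ge1$ such that $s(\exp_pt)\le\epsilon\, s(t)$ for all large $t$.

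Every sub-additive weight with $\int_1^\infty\varphi(t)t^{-2}dt<\infty$, that is, every non-quasi-analytic one, satisfies (H); see §6. So do quasi-analytic weights such as $t/\log(e+t)$ and $t/\log\log(e^e+t)$. The analytic weight does not.

**Theorem 3.** *Let $\varphi$ be a sub-additive weight satisfying (H).*

*(a) There is $K=K(n,\varphi)$ with the following property. If $\omega\in\mathcal A_\tau$, $\nu>0$ and $r\ge K(\tau+\nu)$, then every $F$ with $|F|_r$ small enough has a solution with $|\lambda|+|u|_\nu=O(|F|_r)$. If moreover $F\in\mathcal F_\infty$, then $u\in\mathcal F_\infty$.*

*(b) $\omega\in\mathcal A_+$ if and only if, for every $r>0$, every sufficiently small $F\in\mathcal F_r$ has a solution with $u\in\mathcal F_+$.*

*(c) $\omega\in\mathcal A_\infty$ if and only if, for some $r>0$, every $F\in\mathcal F_\infty$ with $|F|_r$ sufficiently small has a solution with $u\in\mathcal F_\infty$.*

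This proves Conjecture 1 of [B] without the moderate growth hypothesis. It also shows that the answer to Question 1 of [B] is $\omega\in\mathcal A_+$.

### 1.5. Method

We use a slowly convergent iteration, an idea of Rüssmann and Pöschel [R, P]. The perturbation is inserted piece by piece, as in Moser's approximation method [M]. Instead of decreasing a radius at each step, we change the shape of a sub-additive Fourier weight (§2). We combine this with an arithmetic fact: up to any order $Q$, the smallest divisor makes at most $n-1$ jumps larger than a fixed power of $Q$ (§3). In the Gevrey class, each large jump acts on the radius by the map $T$, and it does so only at nearby frequencies (§4).

## 2. A KAM theorem with moving weights

### 2.1. Composition estimates

Let $\mathcal S$ be the convex cone of non-decreasing sub-additive functions $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. It contains all non-decreasing concave functions vanishing at $0$. Every $w\in\mathcal S$ satisfies
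$$w(t)\le w(x)(1+t/x)\qquad(x>0).\tag{2}$$
The norm $\|f\|_w=\sum_k|\hat f(k)|e^{w(|k|)}$ is submultiplicative, and $\|1\|_w=1$.

Suppose that $w,w'\in\mathcal S$, $w'(t)\ge w(t)+\sigma t$ and $\|h\|_w\le\sigma$. Then
$$\begin{gathered}\|Df\|_w\le\sigma^{-1}\|f\|_{w'},\qquad\|f\circ(\mathrm{id}+h)\|_w\le\|f\|_{w'},\\ \|f\circ(\mathrm{id}+h)-f\|_w\le\sigma^{-1}\|h\|_w\|f\|_{w'}.\end{gathered}\tag{3}$$
These follow term by term from $|k|\le\sigma^{-1}e^{\sigma|k|}$ and
$$\|e^{ik\cdot h}-1\|_w\le e^{|k|\|h\|_w}-1\le\sigma^{-1}\|h\|_w(e^{\sigma|k|}-1).$$

We also need an estimate which uses that the change of variables is real.

**Lemma 4.** *Let $w\in\mathcal S$ and $0<\delta\le1$. If $u:\mathbb T^n\to\mathbb R^n$ and $\|Du\|_w\le\delta$, then for all $k\in\mathbb Z^n$*
$$\|e^{ik\cdot u}\|_w\le C_n(1+|k|)^ne^{4w(\delta|k|)}.$$

*Proof.* Put $K=\delta|k|$. If $K<1$, then $\|k\cdot(u-\hat u(0))\|_w\le1$, so the left side is at most $e$.

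Let $K\ge1$. Write $u=u'+u''$, where $u'$ contains the modes $|l|\le K$. Then $\|k\cdot u''\|_w\le|k|\delta/K=1$, so $\|e^{ik\cdot u''}\|_w\le e$.

Put $\sigma=\inf_{0<x\le K}w(x)/x$. Then $w(t)\ge\sigma t$ on $[0,K]$, and (2) gives $w(t)\le w(K)+\sigma t$ for all $t$. On the complex strip $|\operatorname{Im}x|_{\ell^1}\le\sigma+1/K$ we have $|Du'|\le e\delta$. Since $u'$ is real on the real torus, on this strip
$$|\operatorname{Im}k\cdot u'|\le eK(\sigma+1/K)\le e\,(w(K)+1).$$
Shifting the contour, we see that the $l$-th Fourier coefficient of $e^{ik\cdot u'}$ has modulus at most $\exp\big(e(w(K)+1)-(\sigma+1/K)|l|\big)$. Hence
$$\|e^{ik\cdot u'}\|_w\le e^{e}e^{(1+e)w(K)}\sum_le^{-|l|/K}\le C_nK^ne^{4w(K)}.\qquad\square$$

### 2.2. The iteration

Fix $\omega$ and $\gamma>0$. Put $\mathcal L(t)=0$ for $t<1$, and
$$\mathcal L(t)=\max_{0<|k|\le t}\log^+\frac{\gamma}{|k\cdot\omega|}\quad(t\ge1),\qquad d_q=\mathcal L(q)-\mathcal L(q-1)\quad(q=1,2,\dots).$$
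Condition (1) gives $\mathcal L\le\tau\varphi$. Dirichlet's theorem gives $\mathcal L(t)\ge\log t-O(1)$.

Let $\kappa>1$. A sequence $(v_q)_{q\ge0}$ in $\mathcal S$ is *$\kappa$-admissible* if, for all $q\ge1$,
$$v_q\le v_{q-1}\ \text{ on }[0,\infty),\qquad v_q\le v_{q-1}-\kappa d_q\ \text{ on }[q,\infty).$$
We write $v_\infty=\lim v_q$.

**Proposition 5.** *Let $\kappa>1$ and $0<\delta\le1/4$. There are $P,\varepsilon_*,C>0$, depending only on $n,\kappa,\delta$, with the following property. Suppose that $(v_q)$ is $\kappa$-admissible and*
$$\varepsilon:=\sum_k|\hat F(k)|(1+|k|)^Pe^{v_0(|k|)+4v_0(\delta|k|)}\le\gamma\varepsilon_* .$$
*Then (V) has a solution with $|\lambda|\le C\varepsilon$ and $\|u\|_{v_\infty}\le C\varepsilon/\gamma$. This solution is determined by $F,\omega,\gamma,\kappa$, and does not depend on $(v_q)$.*

*Proof.* **Weights.** For $L\ge0$, let $q$ be the integer with $\mathcal L(q-1)\le L<\mathcal L(q)$. Put
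$$V_L=(1-\theta)v_{q-1}+\theta v_q,\qquad\theta=(L-\mathcal L(q-1))/d_q.$$
Then $V_L\in\mathcal S$, $v_\infty\le V_L\le v_0$, and $V_L$ is non-increasing in $L$. By admissibility,
$$L\mapsto V_L(t)+\kappa L\quad\text{is non-increasing on }[0,\mathcal L(t)].\tag{4}$$
Define $B$ and $P$ by $B^{\kappa-1}=72$ and $2^{P-n}=4B$. Let $\|\cdot\|_j$ be the norm with weight $V_{j\log B}(t)+2^{-j}t$. The estimates (3) apply from $\|\cdot\|_j$ to $\|\cdot\|_{j+1}$, with $\sigma=\sigma_j=2^{-j-1}$.

Let $C_1=e^5C_n$, with $C_n$ from Lemma 4, and put
$$\varepsilon_j=48BC_1(4B)^{-j}\varepsilon,\qquad \eta_j=\frac{B^{j+1}\varepsilon_j}{\gamma\sigma_j}=2^{-j}\eta_0 .$$
The number $\eta_0$ is a constant multiple of $\varepsilon/\gamma$. Choose $\varepsilon_*$ so that $\eta_0\le1/(72B)$ and $e^{2\eta_0}\le1+\delta$.

**Induction.** Let $F^j$ be the sum of the modes of $F$ with $|k|<2^j$. We construct real maps $\Phi_j=\mathrm{id}+u_j$ and vectors $\lambda_j\in\mathbb R^n$ such that
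$$\Phi_j^*(\omega+F^j-\lambda_j)=\omega+G_j,\qquad\hat G_j(0)=0,\qquad\|G_j\|_j\le\varepsilon_j,\tag{5}$$
$$\|u_j\|_j\le\sum_{i<j}\eta_i,\qquad1+\|Du_j\|_j\le\prod_{i<j}(1+\eta_i).\tag{6}$$
Note that (6) implies $\|Du_j\|_j\le\delta$. We start with $u_0=0$, $\lambda_0=\hat F(0)$ and $G_0=0$.

At step $j$, write $G_j=G'+G''$, where $G''$ contains the modes with $|k\cdot\omega|\le\gamma B^{-j-1}$. These modes satisfy $\mathcal L(|k|)\ge(j+1)\log B$. So (4) gives
$$\|G''\|_{j+1}\le B^{-\kappa}\varepsilon_j .$$
Let $h$ be the zero-mean solution of $\partial_\omega h=G'$. Then $\|h\|_j\le\sigma_j\eta_j$ and $\|Dh\|_{j+1}\le\eta_j$. Put $H=\mathrm{id}+h$ and $\Phi_{j+1}=\Phi_j\circ H$. We have
$$u_{j+1}=h+u_j\circ H,\qquad Du_{j+1}=Dh+(Du_j\circ H)DH,$$
so (3) gives (6) at step $j+1$.

Let $J=(D\Phi_{j+1})^{-1}$. By the Neumann series, $\|J-I\|_{j+1}\le1/3$ and $\|(DH)^{-1}\|_{j+1}\le2$. A direct computation gives $\Phi_{j+1}^*(\omega+F^{j+1}-\lambda_j)=\omega+R$, where
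$$R=(DH)^{-1}(G_j\circ H-G_j+G'')+J\,\big((F^{j+1}-F^j)\circ\Phi_{j+1}\big).$$
The modes of $F^{j+1}-F^j$ satisfy $2^j\le|k|<2^{j+1}$. On them, the linear part $2^{-j-1}|k|$ of the weight is at most $1$. Lemma 4 therefore gives
$$\|(F^{j+1}-F^j)\circ\Phi_{j+1}\|_{j+1}\le C_12^{-j(P-n)}\varepsilon=\frac{\varepsilon_j}{48B}.$$
Together with (3), this yields
$$3\|R\|_{j+1}\le\Big(6\eta_j+6B^{-\kappa}+\frac1{12B}\Big)\varepsilon_j\le\frac{\varepsilon_j}{4B}=\varepsilon_{j+1}.$$
Put $\mu=\hat J(0)^{-1}\hat R(0)$, $\lambda_{j+1}=\lambda_j+\mu$ and $G_{j+1}=R-J\mu$. Then $G_{j+1}$ has zero mean, $|\mu|\le\frac32\|R\|_{j+1}$, and $\|G_{j+1}\|_{j+1}\le3\|R\|_{j+1}$. This proves (5) at step $j+1$.

**Limit.** We have $|\lambda_{j+1}-\lambda_j|\le\varepsilon_{j+1}$ and $\sup|u_{j+1}-u_j|\le(1+\delta)\eta_j$. So $\lambda_j\to\lambda$ with $|\lambda|\le C\varepsilon$, and $u_j\to u$ uniformly. By (6) and Fatou's lemma, $\|u\|_{v_\infty}\le2\eta_0$ and $\|Du\|_{v_\infty}\le\delta$. Hence $\mathrm{id}+u$ is a $C^1$ diffeomorphism. Equation (5) reads
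$$\partial_\omega u_j=F^j\circ\Phi_j-\lambda_j-D\Phi_j\,G_j,$$
and (V) follows in the limit. The sequence $(v_q)$ entered only the estimates, not the construction. $\square$

## 3. There are few large jumps

**Lemma 6.** *There is $A=A(n)$ with the following property. For every non-resonant $\omega$, every $\gamma>0$ and every $Q\ge2$, there is a set $E$ of at most $n-1$ integers such that*
$$\sum_{2\le q\le Q,\ q\notin E}d_q\le A\log Q .$$

*Proof.* Put $\Delta=\log(n\cdot n!\,Q^n)$. We claim that there are no $n+1$ integer vectors $k_0,\dots,k_n$ with $0<|k_i|\le Q$ and $|k_{i+1}\cdot\omega|<e^{-\Delta}|k_i\cdot\omega|$ for all $i<n$.

Indeed, by Cramer's rule such vectors satisfy a non-trivial integer relation with coefficients bounded by $n!\,Q^n$. Let $i$ be the first index with a non-zero coefficient. Then
$$|k_i\cdot\omega|\le n!\,Q^n\sum_{j>i}|k_j\cdot\omega|<|k_i\cdot\omega|,$$
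which is absurd.

Let $\ell(q)=\max_{0<|k|\le q}\log(\gamma/|k\cdot\omega|)$. For $q\ge2$ we have $d_q\le\ell(q)-\ell(q-1)$. Set $q_1=1$, and let $q_{j+1}$ be the first integer $q\le Q$ with $\ell(q)>\ell(q_j)+\Delta$, as long as one exists. By the claim, this sequence has at most $n$ terms. Take $E=\{q_2,q_3,\dots\}$. The increments of $\ell$ strictly between two consecutive terms sum to at most $\Delta$, and so do those after the last term. The total is at most $n\Delta\le A\log Q$. $\square$

## 4. Proof of Theorem 1

The next lemma describes the effect of one large jump. It replaces the radius $\rho$ by $T(\rho)$, but it preserves the original radius $r$ at much higher frequencies.

**Lemma 7.** *Let $\tau,\nu>0$, $\tau+\nu\le\rho\le r$, $q>0$ and $0\le L\le\tau q^a$. Suppose that $W(t)\ge\rho t^a$ for $t\ge q$, and put*
$$W^+(t)=L+\inf\Big\{\sum_{l=1}^m(W(t_l)-L):\ m\ge1,\ t_l\ge q,\ \sum_lt_l\ge t\Big\}.$$

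*(i) We have $W^+(t)\ge T_\tau(\rho)t^a$.*

*(ii) Let $M=(1-a)^{-1/a}(r/\nu)^{1/(1-a)}$. If $X\ge q$ and $W(t)\ge rt^a$ for $t\ge X$, then $W^+(t)\ge rt^a$ for $t\ge MX$.*

*Proof.* (i) Since $T(\rho)\le\rho$, the function $\rho\sum t_l^a-T(\rho)(\sum t_l)^a$ is non-decreasing in each $t_l$. Its value at $(q,\dots,q)$ is
$$q^a(m\rho-T(\rho)m^a)\ge(m-1)\tau q^a\ge(m-1)L.$$

(ii) Put $Y=(1-a)^{-1/a}X$, so that $L\le(1-a)rY^a$. If $x\ge y\ge Y$, then $(x+y)^a\le x^a+ay^a$. Therefore
$$r(x+y)^a-L\le(rx^a-L)+(ry^a-L).$$
Suppose $t'=\sum t_l\ge MX$, and let $S$ be the sum of those $t_l$ that are at least $Y$. Repeated use of the last inequality gives
$$L+\sum_{t_l\ge Y}(W(t_l)-L)\ge rS^a\ge r(t')^{a-1}S .$$
This also holds if $S=0$. For $t_l<Y$, the choice of $M$ gives
$$W(t_l)-L\ge\nu t_l^a\ge\nu Y^{a-1}t_l\ge r(t')^{a-1}t_l.$$
Adding these bounds gives $r(t')^a$, which proves (ii). $\square$

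We now prove Theorem 1. The function $T_\tau(\rho)$ is continuous on $\{\rho>\tau>0\}$, because locally only finitely many $m$ matter. So we can choose $r_1<r$ and $\kappa>1$ such that, with $\tau_1=\kappa\tau$,
$$r_1>c_n\tau_1,\qquad\nu_1:=T_{\tau_1}^{n-2}(r_1)-\tau_1>\nu .$$
In the rest of this section $T=T_{\tau_1}$, and $M>1$ is the constant of Lemma 7 for $(r_1,\tau_1,\nu_1)$. All constants depend only on $n,a,r,\tau,\nu$.

**Step 1: large and small jumps.** Choose $Q_0\ge2$ such that $q^{a/2}>A\log(M^{n-1}q)$ for $q\ge Q_0$. Call an integer $q\ge1$ *large* if $q\ge Q_0$ and $d_q>q^{a/2}$, and *small* otherwise. Let $q_1<q_2<\cdots$ be the large integers. This list may be finite or empty.

Apply Lemma 6 with $Q=M^{n-1}q_i$. All large integers in $[q_i,Q]$ must belong to $E$, so
$$q_{i+n-1}>M^{n-1}q_i.\tag{7}$$
Lemma 6 also gives, for $x\ge2$,
$$\Sigma(x):=\sum_{q\le x,\ q\text{ small}}d_q\le\tau Q_0^a+(n-1)x^{a/2}+A\log x.$$
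Hence $\Sigma(x)\le Cx^{a/2}$ for all $x>0$, and
$$\sum_{q\text{ small}}d_q\min(1,t/q)=t\int_t^\infty\frac{\Sigma(x)}{x^2}\,dx\le Ct^{a/2}.\tag{8}$$

**Step 2: weights for the large jumps.** Put $D_i=\kappa d_{q_i}$, $L_0=0$ and $L_i=D_1+\dots+D_i$. Then $L_i\le\kappa\mathcal L(q_i)\le\tau_1q_i^a$. Define $y_0(t)=r_1t^a$ and
$$\tilde y_i(t)=\inf\Big\{\sum_{l=1}^m(y_{i-1}(t_l)-D_i):\ m\ge1,\ t_l\ge q_i,\ \sum t_l\ge t\Big\},\qquad y_i=\min(y_{i-1},\tilde y_i).$$
On $[q_i,\infty)$ we have $y_i=\tilde y_i\le y_{i-1}-D_i$. Put $W_i=y_i+L_i$. Then $W_i=W_{i-1}^+$ on $[q_i,\infty)$, where the operation of Lemma 7 is taken with $q=q_i$ and $L=L_i$.

We claim that
$$y_i\in\mathcal S\quad\text{and}\quad y_i(t)\ge\nu_1t^a\qquad\text{for all }i\text{ and }t.\tag{9}$$

Put $X_0=0$ and $X_i=M\max(X_{i-1},q_i)$. Call the index $i$ *fresh* if $q_i\ge X_{i-1}$. The index $1$ is fresh. Let $p(i)=i-j$, where $j$ is the last fresh index with $j\le i$.

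We have $p(i)\le n-2$. Otherwise some fresh $j$ is followed by $n-1$ indices that are not fresh. Then $q_{j+n-1}<X_{j+n-2}=M^{n-1}q_j$, which contradicts (7).

Next, we show by induction on $i$ that
$$W_{i-1}(t)\ge T^{p(i)}(r_1)\,t^a\quad(t\ge q_i),\qquad W_{i-1}(t)\ge r_1t^a\quad(t\ge X_{i-1}).\tag{10}$$
This is clear for $i=1$. Assume it for $i$. Since $T^{p(i)}(r_1)\in[\tau_1+\nu_1,r_1]$, Lemma 7 applies. Part (ii), with $X=\max(X_{i-1},q_i)$, gives the second inequality for $i+1$. If $i+1$ is fresh, the first inequality follows from the second. If it is not, the first inequality follows from part (i).

By (10), for $t\ge q_i$ we have
$$y_{i-1}(t)-D_i=W_{i-1}(t)-L_i\ge\nu_1t^a.$$
Since $t^a$ is sub-additive, $\tilde y_i(t)\ge\nu_1t^a$ for all $t$. The lower bound in (9) follows by induction.

Assume that $y_{i-1}\in\mathcal S$. Then $y_i$ is non-decreasing and $y_i(0)=0$. Concatenating two families $(t_l)$ gives $\tilde y_i(t+t')\le\tilde y_i(t)+\tilde y_i(t')$. Replacing $t_1$ by $t_1+t'$ gives $\tilde y_i(t+t')\le\tilde y_i(t)+y_{i-1}(t')$. These two inequalities and the sub-additivity of $y_{i-1}$ show that $y_i$ is sub-additive. This proves (9).

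**Step 3: conclusion.** Let $i(q)$ be the number of large integers that are at most $q$, and put
$$v_q(t)=y_{i(q)}(t)+\kappa\sum_{q'>q,\ q'\text{ small}}d_{q'}\min(1,t/q').$$
This sequence is $\kappa$-admissible. At a large $q$ the first term drops by at least $\kappa d_q$ on $[q,\infty)$, and at a small $q$ the second term does. By (8) and (9),
$$v_0(t)\le r_1t^a+Ct^{a/2},\qquad v_\infty(t)\ge\nu_1t^a.$$
Choose $\delta\le1/4$ with $(1+4\delta^a)r_1<r$. Then the quantity $\varepsilon$ of Proposition 5 is at most $C|F|_r$. Since $|u|_\nu\le\|u\|_{v_\infty}$, Theorem 1 follows. $\square$

## 5. Proof of Theorem 2

The mechanism is easiest to see for $p=1$. Two modes $k,k'$ of length about $q$ have divisors about $e^{-\tau q^a}$. The mode $k+(m-1)k'$ has length about $mq$ and divisor about $e^{-\tau(mq)^a}$. The non-linear interaction forces this mode with amplitude about $e^{-(mr-(m-1)\tau)q^a}$. We repeat this interaction along a tree.

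Put $N=2^p$. We first treat $n=N+1$. Choose $r'>r''>r$ and $0<\tau'<\tau$ such that $\nu>\rho'_p-\tau'$, where $\rho_i'$ is defined from $(r',\tau')$ as $\rho_i$ is from $(r,\tau)$. Put $M_0=1$ and $M_h=m_1\cdots m_h$.

### 5.1. A tree of integer vectors

Identify $\mathbb Z^N$, through coefficients, with the integer polynomials in $z_1,\dots,z_p$ of degree at most one in each variable.

The vertices of the tree are the subsets $b\subset\{1,\dots,p\}$. The root $\emptyset$ has height $h(\emptyset)=p$, and any other $b$ has height $h(b)=\min b-1$. The children of $b$ are the sets $b\cup\{i\}$ with $1\le i\le h(b)$. The child $b\cup\{i\}$ has height $i-1$. Put
$$e_b=\prod_{i\in b}(1+z_i),\qquad f_i=m_i+(m_i-1)z_i,\qquad E_b=e_b\,f_1\cdots f_{h(b)}.$$
The $e_b$ form a basis of $\mathbb Z^N$, and $|e_b|=1$. Since $f_i-1=(m_i-1)(1+z_i)$, telescoping gives
$$E_b=e_b+\sum_{i\le h(b)}(m_i-1)E_{b\cup\{i\}}.\tag{11}$$
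So the $E_b$ also form a basis of $\mathbb Z^N$. Moreover,
$$\text{every non-zero integer combination of the }E_b\text{ with }h(b)\ge h\text{ has norm at least }M_h.\tag{12}$$
Indeed, such a combination equals $f_1\cdots f_h\,R(z_{h+1},\dots,z_p)$ for a non-zero integer polynomial $R$. Its coefficients include those of $M_hR$.

### 5.2. The frequency

We take $\omega=(\alpha,1)$ with $\alpha\in\mathcal O=(0,1/N)^N$. For a large integer $q$, let $Q_1,\dots,Q_N$ be the first $N$ primes above $q$. By the prime number theorem, $Q_i=(1+o(1))q$. Given integers $P_i$ with $(P_i/Q_i)_i\in\mathcal O$, define $\iota:\mathbb Z^N\to\mathbb Z^n$ by
$$\iota(\zeta)=\Big(Q_1\zeta_1,\dots,Q_N\zeta_N,-\sum_iP_i\zeta_i\Big).$$
Then $q|\zeta|\le|\iota(\zeta)|\le(1+o(1))q|\zeta|$. The image $\Lambda$ of $\iota$ is exactly the set of integer vectors orthogonal to $\bar\omega=((P_i/Q_i)_i,1)$. Every other integer vector $l$ satisfies $|l\cdot\bar\omega|\ge(Q_1\cdots Q_N)^{-1}$.

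Put
$$k_b=\iota(e_b),\qquad K_b=\iota(E_b),\qquad\delta_h=e^{-\tau'(M_hq)^a}.$$
Call $\alpha$ *$q$-good* if, for some choice of the $P_i$, we have $|K_b\cdot\omega|<\delta_{h(b)}$ for all $b$. This is an open condition on $\alpha$.

**Lemma 8.** *There is $\omega=(\alpha,1)\in\mathcal A_\tau$ such that $\alpha$ is $q$-good for infinitely many $q$.*

*Proof.* Let $\mathcal D$ be the set of $\alpha\in\mathcal O$ such that $(\alpha,1)$ is Diophantine and satisfies (1) with strict inequalities. Here $\gamma\le1$ is fixed so that $\mathcal D\ne\emptyset$.

It suffices to show the following: for $\alpha^0\in\mathcal D$ and all large $q$, there is a $q$-good $\alpha\in\mathcal D$ with $\alpha-\alpha^0=O(1/q)$. Indeed, we then obtain $q_j\to\infty$ and nested closed balls in $\mathcal O$, with centres in $\mathcal D$ and radii tending to zero, such that the $j$-th ball consists of $q_j$-good points. Their common point satisfies (1).

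Take $P_i=\lfloor Q_i\alpha_i^0\rfloor$. The numbers $y_b=K_b\cdot\omega$ are affine coordinates for $\alpha$. Choose them independently, with $y_b$ uniform in $(0,\delta_{h(b)})$. Then $\alpha$ is $q$-good and almost surely Diophantine. Also $\omega-\bar\omega=O(\delta_0)$, so $\alpha-\alpha^0=O(1/q)$.

For $l\in\mathbb Z^n\setminus\{0\}$ write $(l_i/Q_i)_{i\le N}=\sum_bt_bE_b$. Then
$$l\cdot\omega=l\cdot\bar\omega+\sum_bt_by_b .$$
The vector $\omega^0=(\alpha^0,1)$ satisfies $|l\cdot\omega^0|\ge c|l|^{-\sigma}$ for some $c,\sigma>0$. Put $\theta=1/(2\sigma+2)$. We check the strict form of (1) in four cases, for large $q$.

* **$|l|\le q^\theta$.** Then $l\cdot\omega=(1+O(q^{-1/2}))\,l\cdot\omega^0$. The infimum of $|l\cdot\omega^0|e^{\tau|l|^a}$ over $l\neq 0$ is attained, so it exceeds $\gamma$. Hence the inequality holds.
* **$q^\theta<|l|\le q^2$ and $l\notin\Lambda$.** Then $|l\cdot\omega|\ge(2q)^{-N}-O(q^2\delta_0)>e^{-\tau|l|^a}$.
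* **$l\in\Lambda$.** Then the $t_b$ are integers. Let $h$ be the least height of a vertex with $t_b\ne0$. By (12), $|l|\ge M_hq$. The probability of failure is at most $2e^{-\tau|l|^a}/\delta_h\le2e^{-(\tau-\tau')|l|^a}$.
* **$|l|>q^2$.** If all $t_b$ vanish, then $|l\cdot\omega|\ge1$. Otherwise some $|t_b|$ is at least a constant times $1/q$. The probability of failure is then at most $Cq\,e^{-\tau|l|^a}/\delta_p$.

The sum of these probabilities tends to $0$ as $q\to\infty$. So some choice of $\alpha$ lies in $\mathcal D$. $\square$

Fix this $\omega$. From now on, $q\to\infty$ along values for which $\alpha$ is $q$-good.

### 5.3. The perturbation

Let $k_*=(0,\dots,0,1)$. The vectors $k_b$ and $k_*$ form a basis of $\mathbb R^n$. The dual basis $\xi_b,\xi_*$ is bounded as $q\to\infty$, since $\xi_b=O(1/q)$ and $\xi_*=\bar\omega$. Let $\pi(b)$ be the parent of $b$, with $\pi(\emptyset)=*$. Consider
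$$F(x)=\sum_b\eta_b\cos(k_b\cdot x)\,\xi_{\pi(b)},\qquad0\le\eta_b\le e^{-r''q^a}.\tag{13}$$
Since $|k_b|=(1+o(1))q$, we have $|F|_r\to0$ uniformly in the amplitudes $\eta_b$.

Define zero-mean real functions $U_b$, by induction on the height, through
$$\partial_\omega U_b=\eta_b\cos\Big(k_b\cdot x+\sum_{\pi(c)=b}U_c\Big).\tag{14}$$
Inductively, the frequencies of $U_c$ lie in the lattice generated by the vectors $k_{c'}$ with $c'$ in the subtree rooted at $c$. So every frequency on the right of (14) has $k_b$-coordinate $\pm1$, and the right side has zero mean. As $\omega\in\mathcal A_\tau$, each $U_b$ is well defined and analytic. It is linear in $\eta_b$, and otherwise depends only on the amplitudes at the descendants of $b$.

Replacing a solution $u$ by $u(\cdot-\hat u(0))-\hat u(0)$, we may assume that it has zero mean. This at most doubles $\mathcal N(u):=\sup|u|+|u|_\nu$. Pair (V) with the $k_b$, in order of increasing height, and then with $k_*$. This shows that the unique zero-mean $C^1$ solution of (V) is
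$$\lambda=0,\qquad u=\sum_bU_b\,\xi_{\pi(b)} .$$

The lattices of disjoint subtrees are independent. So (11) and (14) give
$$|\hat U_b(K_b)|=\frac{\eta_b}{2|K_b\cdot\omega|}\prod_{j\le h(b)}\Big|\widehat{e^{iU_{b\cup\{j\}}}}\big((m_j-1)K_{b\cup\{j\}}\big)\Big|.\tag{15}$$

### 5.4. The solutions are unbounded

Suppose, for a contradiction, that $\mathcal N(u)$ is bounded uniformly over all large good $q$ and all amplitudes in (13). Setting the amplitudes of the siblings of $b$ to zero gives $U_b=k_{\pi(b)}\cdot u=O(q)$. Put $\eta=e^{-r'q^a}$. Since $U_b$ is linear in $\eta_b$ and $r'>r''$, for large $q$ we have
$$\sup|U_b|\le1\quad\text{for all }b,\text{ whenever all amplitudes lie in }[0,\eta].\tag{16}$$

We use an elementary interpolation inequality. Let $g$ be a smooth function on $[0,1]$ such that $g$ and all its derivatives are bounded by $1$. Then
$$|g^{(d)}(0)|\le C_m(\sup|g|)^{1-d/m}\qquad(d<m).\tag{17}$$
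To see this, put $\theta=(\sup|g|)^{1/m}$. The Taylor polynomial of $g$ of degree $m-1$ is bounded by $2\theta^m$ on $[0,\theta]$. Rescale to $[0,1]$ and use the equivalence of norms on polynomials of degree less than $m$.

Define numbers $x_h$ by
$$x_h=r'-\tau'M_h^a+\sum_{j=1}^h(m_j-1)x_{j-1}.$$
Subtracting consecutive equations shows, by induction, that $x_h=(\rho_h'-\tau')M_h^a$.

**Claim.** *For each $b$, one can choose amplitudes in $[0,\eta]$ at the descendants of $b$ such that, with $\eta_b=\eta$,*
$$|\hat U_b(K_b)|\ge\exp\big(-(x_{h(b)}+o(1))q^a\big).$$

We argue by induction on the height. For a leaf, the claim follows from (15) and $q$-goodness.

For each child $c=b\cup\{j\}$, take the function $U_c$ given by the induction hypothesis. Put $d=m_j-1$ and
$$g(t)=\widehat{e^{itU_c}}(dK_c),\qquad0\le t\le1.$$
By (16), $g$ and all its derivatives are bounded by $1$. Furthermore,
$$|g^{(d)}(0)|=|\widehat{U_c^{\,d}}(dK_c)|=|\hat U_c(K_c)|^d .$$
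For $j\ge2$ the last equality holds because $d=1$. For $j=1$ it holds because $c$ is a leaf, so that $U_c$ is a multiple of $\sin(K_c\cdot x)$.

Since $m$ is arbitrary in (17), there is $t\in[0,1]$ with
$$|g(t)|\ge\exp\big(-((m_j-1)x_{j-1}+o(1))q^a\big).$$
Replace $\eta_c=\eta$ by $t\eta$. The choices for different children involve disjoint sets of amplitudes. Now (15) and $|K_b\cdot\omega|<\delta_{h(b)}$ prove the claim.

Apply the claim at the root. Since $U_\emptyset=k_*\cdot u$ and $|K_\emptyset|\ge M_pq$,
$$|u|_\nu\ge\exp\big((\nu-\rho_p'+\tau'+o(1))(M_pq)^a\big)\to\infty .$$
This contradiction proves Theorem 2 for $n=N+1$.

For larger $n$, append further components to $\omega$. By the Borel–Cantelli lemma, almost every choice keeps $\omega$ in $\mathcal A_\tau$. Use the same $F$, with zero additional components. The unique zero-mean solution of (V) is unchanged. $\square$

## 6. Proof of Theorem 3

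**Reduction to concave weights.** Put $\bar\varphi(t)=\inf_{x>0}\varphi(x)(1+t/x)$. This is a concave weight, and $\varphi\le\bar\varphi\le2\varphi$ by (2). Replacing $\varphi$ by $\bar\varphi$ preserves (H), non-quasi-analyticity and the limit classes. It changes $K$ by a factor of at most $2$. So we assume that $\varphi$ is concave. Then $s(t)=\varphi(t)/t$ is non-increasing, and (H) forces $s(t)\to0$.

If $\varphi$ is non-quasi-analytic, then
$$t\,s(e^t)\le\int_1^{e^t}\frac{s(x)}{x}\,dx\le C.$$
So $s(e^t)/s(t)\le C/\varphi(t)\to0$, and (H) holds, as stated in §1.4.

**The total loss.** Let $\omega$ satisfy (1), and put
$$\beta(t)=\sum_{q\ge1}d_q\min(1,t/q)=\mathcal L(t)+t\sum_{q>t}\frac{d_q}q .$$
We show that, for some $K_0=K_0(n,\varphi)$,
$$\log(1+t)\le\tau\varphi(t)+O(1),\qquad\beta(t)\le K_0\tau\varphi(t)+O(1).\tag{18}$$
The first bound follows from $\log t-O(1)\le\mathcal L(t)\le\tau\varphi(t)$.

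For the second, let $t$ be large. Put $t_0=t$, $t_1=t^2$, and $t_{j+1}=\exp\sqrt{t_j}$ for $j\ge1$. This sequence increases, and $t_{j+2}\ge e^{t_j}$ for all $j\ge0$. Take $p$ from (H) with $\epsilon=1/2$. Then $s(t_{j+2p})\le s(t_j)/2$, so $\sum_js(t_j)\le4p\,s(t)$.

Since $d_q/q\le\tau s(q)$, Lemma 6 gives
$$\sum_{t_j<q\le t_{j+1}}\frac{d_q}q\le(n-1)\tau s(t_j)+A\,\frac{\log t_{j+1}}{t_j}.$$
For large $t$, the last terms sum to at most $A(2\log t+2)/t$. Hence
$$\beta(t)\le\big(1+4p(n-1)\big)\tau\varphi(t)+A(2\log t+2).$$
Together with the first bound, this proves (18).

Note that $\beta(t)=t\int_t^\infty\mathcal L(x)x^{-2}dx$. So under (H), every $\omega\in\mathcal A_\infty$ is a Bruno vector, even when $\varphi$ is quasi-analytic. For $\varphi(t)\sim t/\log t$, this corrects a remark in [B, §2.4].

**Proof of (a).** For any $v\in\mathcal S$, the sequence
$$v_q(t)=v(t)+2\sum_{q'>q}d_{q'}\min(1,t/q')$$
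is $2$-admissible, with $v_0=v+2\beta$ and $v_\infty=v$. Apply Proposition 5 with $\kappa=2$ and $\delta=1/4$. The quantity $\varepsilon$ there is at most
$$\varepsilon(v):=\sum_k|\hat F(k)|(1+|k|)^Pe^{5v(|k|)+10\beta(|k|)}.$$
Let $K=P+n+5+10K_0$. By (18), $\varepsilon(\nu\varphi)\le C|F|_r$ whenever $r\ge K(\tau+\nu)$. We require $C|F|_r\le\gamma\varepsilon_*/2$. Proposition 5 then gives the solution and its estimate.

Suppose moreover that $F\in\mathcal F_\infty$, and fix any $\nu'>0$. Then $\varepsilon(\nu'\varphi)<\infty$. Consider the concave function
$$v(t)=\min(\theta t,\nu'\varphi(t)).\tag{19}$$
By dominated convergence, $\varepsilon(v)\to\varepsilon(0)\le\gamma\varepsilon_*/2$ as $\theta\to0$. So Proposition 5 applies for small $\theta>0$, and it produces the same solution $u$. Since $s(t)\to0$, we have $v(t)=\nu'\varphi(t)$ for large $t$. Thus $u\in\mathcal F_{\nu'}$, and (a) is proved.

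**Proof of (b) and (c).** Sufficiency of the arithmetic conditions follows from (a). For necessity we use the classical time-change example of Kolmogorov and Herman, as in [B, §3.1].

If $\omega\notin\mathcal A_+$, choose $\tau>0$ with $\omega\notin\mathcal A_\tau$ and put $\tau_j=\tau$. If $\omega\notin\mathcal A_\infty$, put $\tau_j=j$. In both cases there are non-zero $k_j$, with $|k_j|$ strictly increasing, such that $|k_j\cdot\omega|\le2^{-j}e^{-\tau_j\varphi(|k_j|)}$. For $J\ge2$ put
$$f=1+\sum_{j\ge J}|k_j\cdot\omega|\cos(k_j\cdot x),\qquad F=(1/f-1)\,\omega .$$
By the Neumann series, $F\to0$ as $J\to\infty$. The convergence is in $\mathcal F_\tau$ in the first case, and in every $\mathcal F_r$ in the second. In the second case, each $F$ also belongs to $\mathcal F_\infty$. Indeed, for every $\nu'$ and all small $\theta$, the function $v$ in (19) satisfies $\|f-1\|_v<1$.

Suppose that $F$ has a solution. Averaging (V) gives $\lambda=c\,\omega$ for some real $c$. The inverse $\mathrm{id}+\psi$ of $\mathrm{id}+u$ then satisfies
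$$(1/f-c)(\omega+\partial_\omega\psi)=\omega .$$
So $1/f-c$ never vanishes, and $(1/f-c)^{-1}$ has mean $1$. In particular, $(1/f-c)^{-1}$ is positive. It is everywhere larger than $f$ if $c>0$, and everywhere smaller if $c<0$. Since $f$ also has mean $1$, we get $c=0$.

Therefore $\partial_\omega\psi=(f-1)\omega$, and $|\hat\psi(k_j)|=|\omega|/2$ for all $j\ge J$. This contradicts the Riemann–Lebesgue lemma. $\square$
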